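\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\topic}[1]{\medskip\noindent{\bf #1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\eum}{\mathsf{EUM}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\eps}{\epsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\mtop}{\mu_{\mathrm{top}}}
\newcommand{\Cb}{\mathfrak{C}_{\mathsf{bounded}}}
\newcommand{\Cc}{\mathfrak{C}_{\mathsf{concave}}}
\newcommand{\Ci}{\mathfrak{C}_{\mathsf{increasing}}}
\newcommand{\Ce}{\mathfrak{C}_{\mathsf{elastic}}}

\title{Tight Approximation Schemes for Expected Utility Maximization}
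\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider combinatorial problems with independent random weights, where the goal is a feasible solution whose total weight has maximum expected utility. Assuming a pseudopolynomial algorithm for the exact version of the problem, Li and Deshpande gave approximation schemes with running time $n^{\mathrm{poly}(1/\eps)}$ for three classes of utility functions. Under the same assumption, we find the best possible degree of this polynomial for each class.
\begin{enumerate}
\item For $\alpha$-H\"older utilities of bounded support with $\alpha\ge1/2$, additive error $\eps$ is attainable in time $n^{\tO(\eps^{-2/(2\alpha+1)})}$.
\item For concave nondecreasing utilities, there is a PTAS with running time $n^{\tO(\eps^{-1/2})}$.
\item For increasing utilities with derivative between two positive constants, there is a PTAS with running time $n^{\tO(\eps^{-2/3})}$. The same holds for all nondecreasing utilities of bounded elasticity.
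\end{enumerate}
Under the Exponential Time Hypothesis, none of the three powers of $1/\eps$ can be lowered, even for paths or spanning trees and a fixed utility. We also show that constant-factor approximation is NP-hard for the utilities $1/(1+x)$ and $2^{x^2}$, which answers two questions of Li and Deshpande in the negative. Our main tool is a version of their exponential-sum theorem in which a long tail of terms is charged for its total coefficient mass and only polylogarithmically for its length.
\end{abstract}

\section{Introduction}

A commuter is seldom indifferent between two routes with the same mean travel time. One may be predictable, while the other is fast on most days and very slow on a few. Expected utility theory describes such preferences by a function $\mu$, and ranks a random outcome $X$ by $\E[\mu(X)]$.

Li and Deshpande~\cite{LD} studied this criterion for a general combinatorial problem $\mathfrak A$. An instance has a ground set $U$, a nonempty family $\F\subseteq 2^U$ of feasible solutions, and independent nonnegative random weights $w_e$ for $e\in U$. Write $w(S)=\sum_{e\in S}w_e$. The {\em expected utility maximization} ($\eum$) problem asks for a solution attaining
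$$\opt=\max_{S\in\F}\E[\mu(w(S))].$$
In the {\em exact version} of $\mathfrak A$, we are given nonnegative integer weights and a target $K$, and must find a feasible solution of weight exactly $K$ if there is one. An algorithm for it is {\em pseudopolynomial} if its running time is polynomial in $K$ and the size of the instance.

Given such an algorithm, the main theorem of~\cite{LD} solves $\eum$ approximately whenever $\mu$ is uniformly close to a sum of $L$ exponentials. The exponent of the running time is $O(L)$, and $L$ is a polynomial in $1/\eps$ in the applications. We ask how small the exponent can be.

\subsection{Our Contributions}

Throughout, $n$ is the input length, and each $w_e$ is given by a finite list of rational values and probabilities. Thus positive probabilities are at least $2^{-n}$, and positive values of $w(S)$ lie in $[2^{-n},4^n]$. As in~\cite{LD}, we describe algorithms in exact arithmetic and take numerical access to $\mu$ (values, inverse, Fourier coefficients) for granted. The notation $\tO$ hides powers of the logarithm of the accuracy parameters. It never hides a dependence on $n$.

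Theorems~\ref{thm:main}--\ref{thm:elastic} assume a pseudopolynomial algorithm for the exact version of $\mathfrak A$. Apart from that subroutine, our algorithms are deterministic. We begin with the general statement.

\begin{theorem}\label{thm:main}
Suppose we are given $\eps\in(0,1)$ and a function
$$\widetilde\mu(x)=\sum_{k=1}^{L}c_k\ee^{-s_kx}+\sum_{|k|\le N}d_k\ee^{(-\sigma+\ii k\omega)x}
\qquad(\operatorname{Re}s_k\ge0,\ \sigma\ge0,\ \omega\in\mathbb R,\ N\ge2)$$
with $|\widetilde\mu-\mu|\le\eps$ on $[0,\infty)$. Let $\tau=1+\sum_k|c_k|$ and $W=\sum_k|d_k|$. Then we can find $S\in\F$ with $\E[\mu(w(S))]\ge\opt-O(\eps)$ in time
$$(n\tau/\eps)^{O(L)}\cdot n^{O((1+W/\eps)\log^{c}(N+W/\eps))},$$
where $c$ is an absolute constant.
\end{theorem}

The case $W=0$ is the main theorem of~\cite{LD}. There, a tail of mass $W\gg\eps$ would add its length $N$ to the exponent. Here it adds only about $W/\eps$.

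\topic{Class $\Cb$:}
This class consists of the bounded nonnegative utilities that tend to $0$ and satisfy $|\mu(x)-\mu(y)|\le C|x-y|^\alpha$ for some $\alpha>1/2$. If $\mu\le\eps$ beyond $T$, the exponent obtained in~\cite{LD} is $2^{O(T)}\tO(\eps^{-1-1/\alpha})$. For fixed $T$, that analysis can be tuned to give $\tO(\eps^{-1/\alpha})$, the degree needed for uniform trigonometric approximation. We get below this degree, remove the exponential dependence on $T$, and allow every $\alpha>0$.

\begin{theorem}\label{thm:holder}
Let $\mu$ be $\alpha$-H\"older with coefficient $C$, where $0<\alpha\le1$, and let $|\mu(x)|\le\eps$ for $x\ge T$. Put $R=\max(2,CT^\alpha/\eps)$. Then additive error $O(\eps)$ is attainable in time $n^{\tO(R^{\kappa})}$, where $\kappa=2/(2\alpha+1)$ for $\alpha\ge1/2$ and $\kappa=1/(2\alpha)$ for $\alpha<1/2$.
\end{theorem}

\topic{Class $\Cc$:}
These are the nonnegative, nondecreasing, concave utilities. A PTAS was known from~\cite{BK,LD}, with exponent $\mathrm{poly}(1/\eps)$ in~\cite{LD}.

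\begin{theorem}\label{thm:concave}
For $\mu\in\Cc$, a solution of value at least $(1-\eps)\opt$ can be found in time $n^{\tO(\eps^{-1/2})}$.
\end{theorem}

\topic{Classes $\Ci$ and $\Ce$:}
The class $\Ci$ of~\cite{LD} consists of the nonnegative utilities with $0<\mathsf L\le\mu'\le\mathsf U$. Li and Deshpande asked whether the bounds on $\mu'$ can be removed. Let $\Ce$ be the class of nonnegative nondecreasing utilities of {\em bounded elasticity}: for some constant $p\ge1$,
$$\mu(\lambda x)\le\lambda^p\mu(x)\qquad\text{for all }\lambda\ge1,\ x>0 .$$
It contains $\Ci$ (take $p=\mathsf U/\mathsf L$) and $\Cc$ (take $p=1$). It also contains $x^p$, all polynomials with nonnegative coefficients, and S-shaped functions such as $x^2/(1+x^2)$.

\begin{theorem}\label{thm:elastic}
For $\mu\in\Ce$, a solution of value at least $(1-\eps)\opt$ can be found in time $n^{\tO(\eps^{-2/3})}$. The hidden factors depend on $p$.
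\end{theorem}

\topic{Lower bounds:}
In a {\em chain instance}, $U$ is partitioned into bundles and a solution takes one element from each bundle. These solutions are the end-to-end paths, and also the spanning trees, of a path with parallel edges.

\begin{theorem}\label{thm:eth}
Assume the Exponential Time Hypothesis (ETH). In each case below there is a fixed utility for which the stated guarantee cannot be achieved on chain instances in time $n^{O(\eps^{-c})}$.
\begin{enumerate}
\item Additive error $\eps$, with $\mu\ge0$ an $\alpha$-H\"older function of bounded support, for any $0<\alpha\le1$ and $c<2/(2\alpha+1)$.
\item Factor $1-\eps$, with $\mu(x)=\min(x,1)\in\Cc$, for any $c<1/2$.
\item Factor $1-\eps$, with $\mu\in\Ci$, for any $c<2/3$.
\end{enumerate}
\end{theorem}

So the powers in Theorems~\ref{thm:concave} and~\ref{thm:elastic} are optimal. The power in Theorem~\ref{thm:holder} is optimal for $\alpha\ge1/2$, which includes the whole range considered in~\cite{LD}.

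The next result shows that Theorem~\ref{thm:elastic} needs some growth condition. It also answers the question in~\cite{LD} about multiplicative guarantees for $\Cb$.

\begin{theorem}\label{thm:np}
For $\mu(x)=1/(1+x)$ and for $\mu(x)=2^{x^2}$, approximating $\eum$ on chain instances within a factor $n^{c}$ is NP-hard for some $c>0$.
\end{theorem}

Finally, black-box use of the exact algorithm cannot give running time $f(\eps)\,\mathrm{poly}(n)$.

\begin{theorem}\label{thm:oracle}
Let $\mu(x)=\min(x,1)$. For every $c$ there is an $\eps>0$ with the following property. A deterministic algorithm that learns about $\F$ only through $n^c$ exact queries, with weights at most $n^c$, fails to achieve factor $1-\eps$ on some arbitrarily large instances.
\end{theorem}

\subsection{Related Work}

The closest work is~\cite{LD}. We take from it the product formula for exponential utilities, the reduction to the exact problem by rounding features, and the damped Fourier expansion. Li and Yuan~\cite{LY} reproved the additive scheme for Lipschitz utilities by Poisson approximation, and weakened the assumption on $\mathfrak A$ for monotone utilities. Like them, we enumerate the heavy elements. Bhalgat and Khanna~\cite{BK} gave a PTAS for concave utilities. The idea of treating very large values linearly, used in our Lemma~\ref{lm:top}, appears there and in~\cite{LD}.

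For related objectives, see De~\cite{De} on chance-constrained knapsack and Liu~\cite{Liu} on the expected sum of the $k$ largest weights. We know of no earlier matching bounds on the running time for any of the three classes.

Several of our tools are classical. Lemma~\ref{lm:sketch} is a constructive form of the Carl--Pajor bound on Gelfand widths of convex hulls~\cite{CP}, proved by Maurey's sampling argument. Covering a set of frequencies by the span of a dissociated subset is standard in additive combinatorics~\cite{TV}. Diakonikolas, Kane and Stewart~\cite{DKS} used the Fourier sparsity of independent sums for learning and for building covers. The use of widely separated values in Theorem~\ref{thm:np} resembles the hardness proof for the expected minimum in~\cite{GGM}.

\section{An Overview of Our Approach}

\begin{enumerate}
\item For an exponential sum, the objective has the form $\sum_kc_k\exp(u_k(S))$, where each $u_k$ is additive over elements. The algorithm of~\cite{LD} fixes every $u_k(S)$. We fix only about $m$ linear combinations of them. This determines the vector $u(S)$ up to a weighted {\em squared} error of about $W/m$.
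\item We then find any solution $S_0$ with these values, compute the gradient of the objective at $S_0$, and fix that linear function as well. The first-order error disappears, and only the squared error remains.
\item For the first step to cost no $\log n$ in the exponent, the vectors of the elements must be mixtures of a few basic vectors. We show that this holds after discarding frequencies that contribute little.
\item For multiplicative guarantees, we cut $\mu$ into slices and change the measure so that the rare events which reach a high slice are no longer rare.
\end{enumerate}

For a Lipschitz utility, the Fourier coefficients after the first $m$ have mass about $m^{-1/2}$, so the error is about $m^{-3/2}$. For a concave utility, the two quantities are $m^{-1}$ and $m^{-2}$. This explains the powers $2/3$ and $1/2$.

\section{Proof of Theorem~\ref{thm:main}}

Fix an optimal solution $S^*$ and integers $N\ge m\ge2$. In the proofs, $\tO$ hides powers of $\log N$. To {\em guess} a quantity means to try all its possible values.

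A {\em feature} is a function $a:U\to\mathbb R$, and $a(S)=\sum_{e\in S}a(e)$. To {\em pin} $a$ to within $\eta$, we round each $a(e)$ down to a multiple of $\eta/n$, guess the rounded total of $S^*$, and discard the solutions with a different rounded total. The feasible solutions that survive all pins form the {\em cell}. Any two of them satisfy $|a(S)-a(S')|\le\eta$, and the guessed total is within $\eta$ of $a(S)$.

As in~\cite{LD}, one call to the exact algorithm finds a member of the cell: write the rounded features as the digits of one integer. (For a feature with negative values, add a constant to it and also pin $|S|$.) If $Q\ge\eta$ bounds all $|a(e)|$, the pin multiplies the running time by $(nQ/\eta)^{O(1)}$.

We say that $F:\F\to\mathbb C$ {\em can be pinned to within} $\delta$ if, for the right guesses, we reach a cell containing $S^*$ on which
$$|F(S)-F(S^*)|\le\delta .$$
Here we allow $\tO(m)$ pins with $Q/\eta\le N^{O(1)}$, and other guesses and computation of cost $n^{\tO(m)}$. The total cost is then $n^{\tO(m)}$. Features may depend on earlier guesses. We can pin $\tO(1)$ functions at once, and hence their sum, or the product of two bounded ones. Each of our algorithms pins the objective, takes one member of every nonempty cell, and returns the best of these candidates.

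The first lemma is essentially from~\cite{LD}.

\begin{lemma}\label{lm:product}
Let $|z_e|\le1$ and $0<\eta<1$. Then $\prod_{e\in S}z_e$ can be pinned to within $\eta$ using two features, at cost $(n/\eta)^{O(1)}$.
\end{lemma}
\begin{proof}
Pin $a(e)=\min(-\ln|z_e|,\ln(8/\eta))$ and $\arg z_e$ to within $\eta/4$. Replacing each $z_e$ by $\ee^{-a(e)+\ii\arg z_e}$ changes a product by at most $\eta/4$, because if a factor changes, both products have modulus at most $\eta/8$. It remains to note that $\exp$ is $1$-Lipschitz on the left half-plane.
\end{proof}

\begin{lemma}\label{lm:sketch}
Let $\A$ be a set of $2^{\tO(1)}$ vectors in a Euclidean space of dimension $(nN)^{O(1)}$. Suppose each is within distance $\rho$ of a given subspace $V$ of dimension $\tO(m)$. In time $n^{\tO(m)}$ we can compute a linear map $\Pi$ into $\mathbb R^{\tO(m)}$ such that $\|\Pi a\|\le2\|a\|$ for $a\in\A$, and
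$$\|x\|\le2\|\Pi x\|+3\rho/\sqrt m\qquad\text{for all }x\in\conv(\pm\A).$$
\end{lemma}
\begin{proof}
We use the deterministic Johnson--Lindenstrauss lemma~\cite{EIO}: given $M$ vectors, one can compute in polynomial time a linear map into $\mathbb R^{O(\log M)}$ that multiplies each of their norms by a factor in $[1,2]$.

First let $V=0$. Apply this to all averages of $m$ members of $\pm\A$, with repetition allowed. Given $x$, let $y$ be the average of $m$ independent random members of $\pm\A$ with mean $x$. Then $\E\|x-y\|^2\le\rho^2/m$ and $\E\|\Pi(x-y)\|^2\le4\rho^2/m$. Also,
$$\|x\|\le\|x-y\|+\|\Pi y\|\le\|x-y\|+\|\Pi(x-y)\|+\|\Pi x\|.$$
Taking expectations gives $\|x\|\le\|\Pi x\|+3\rho/\sqrt m$. For general $V$, do this for the projections onto $V^\perp$, and append orthonormal coordinates of the projection onto $V$.
\end{proof}

The next lemma carries out the first two steps of the overview. Given coefficients $c_k\neq0$, we regard complex vectors as a real Euclidean space with norm $\|u\|^2=\sum_k|c_k||u_k|^2$.

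\begin{lemma}\label{lm:core}
Let $F(S)=\sum_kc_k\prod_{e\in S}(1+\psi_{e,k})$, where $|1+\psi_{e,k}|\le1$ and $\sum_k|c_k|\le W$. Let $\A,V,\rho$ be as in Lemma~\ref{lm:sketch}, with $\|a\|_\infty\le1$ for $a\in\A$. Suppose we are given numbers $b_e=\tO(1)$ and vectors $y_e\in b_e\conv(\pm\A)$ such that
$$\|\psi_e\|_\infty\le b_e,\qquad\|\psi_e-y_e\|\le b_e\sqrt W/m,\qquad b(S^*)\le B=\tO(1).$$
Then $F$ can be pinned to within $\tO(\rho^2/m+W/m^2)$.
\end{lemma}
\begin{proof}
Call $e$ {\em heavy} if $b_e>1/m$, and {\em light} otherwise. Guess the set $T$ of heavy elements of $S^*$, which has size at most $mB$. Pin $|S\cap T|$ and the number of heavy elements of $S$ exactly, so that the heavy part of every member of the cell is $T$. Pin $b$ to within $1$. Pin the coordinates of $\Pi y_e$ finely enough that $\Pi y(S)$ varies by at most $\sqrt W/m$ in norm.

Find a member $S_0$ of the current cell. For any member $S$, the vector $y(S)-y(S_0)$ lies in $(2B+2)\conv(\pm\A)$. By Lemma~\ref{lm:sketch}, its norm is $\tO(\rho/\sqrt m+\sqrt W/m)$.

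Put $u_{e,k}=\log(1+\psi_{e,k})$ for light $e$, using the principal branch, and $u_e=0$ for heavy $e$. Then $\operatorname{Re}u_{e,k}\le0$. Since $|\log(1+z)-z|\le|z|^2$ for $|z|\le1/2$, light elements satisfy $\|u_e-y_e\|\le2b_e\sqrt W/m$. The heavy elements of $S$ and $S_0$ cancel, so
\begin{equation}\label{eq:sq}
\|u(S)-u(S_0)\|^2=\tO(\rho^2/m+W/m^2).
\end{equation}
Define the complex feature
$$A(e)=\sum_kc_ku_{e,k}\prod_{f\in S_0}(1+\psi_{f,k}),\qquad\text{so that }|A(e)|\le W.$$
On the left half-plane, $|\ee^z-\ee^{z_0}-\ee^{z_0}(z-z_0)|\le|z-z_0|^2/2$. The factors from $T$ have modulus at most $1$. Therefore
$$\bigl|F(S)-F(S_0)-A(S)+A(S_0)\bigr|\le\tfrac12\|u(S)-u(S_0)\|^2 .$$
Now pin the real and imaginary parts of $A$ to within $W/m^2$. Applying the last inequality and~\eqref{eq:sq} to both $S$ and $S^*$ proves the lemma.
\end{proof}

We can now handle the second sum in Theorem~\ref{thm:main}.

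\begin{lemma}\label{lm:tail}
Let $\sigma\ge0$ and $W=\sum_{|k|\le N}|d_k|$. Then $\sum_{|k|\le N}d_k\E[\ee^{(-\sigma+\ii k\omega)w(S)}]$ can be pinned to within $\tO(W/m)$.
\end{lemma}
\begin{proof}
Reweight the law of $w_e$ by $\ee^{-\sigma w_e}/\E[\ee^{-\sigma w_e}]$. This extracts the common factor $\prod_{e\in S}\E[\ee^{-\sigma w_e}]$, which Lemma~\ref{lm:product} pins to within $1/N$. After scaling, we may thus assume $\sigma=0$ and $\omega=1$. Put
$$z_e(k)=\E[\ee^{\ii kw_e}],\qquad D_S(k)=\sum_{e\in S}(1-|z_e(k)|),$$
so that $|\prod_{e\in S}z_e(k)|\le\ee^{-D_S(k)}$.

\topic{Spans.}
A {\em frequency} is an integer in $[-N,N]$. For a set $\Gamma=\{\gamma_j\}$ of frequencies, let $\langle\Gamma\rangle$ be the set of frequencies of the form $\sum_js_j\gamma_j$ with $s_j\in\{0,\pm1\}$. Every set $K$ of frequencies has a {\em basis}, by which we mean a subset $\Gamma$ of size at most $r=O(\log N)$ with $K\subseteq\langle\Gamma\rangle$. Indeed, take a maximal subset whose subset sums are distinct. Maximality gives the inclusion, and $2^{|\Gamma|}\le2N|\Gamma|+1$ bounds the size.

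For $|\Gamma|\le r$ and an element $e$, let $\theta_{e,j}=\arg z_e(\gamma_j)$. Let $\xi_j\in[-\pi,\pi]$ be $\gamma_jw_e-\theta_{e,j}$ reduced modulo $2\pi$. For $k=\sum_js_j\gamma_j$ we have
\begin{equation}\label{eq:center}
\E[\cos\xi_j]=|z_e(\gamma_j)|,\qquad\E[\sin\xi_j]=0,\qquad z_e(k)=\ee^{\ii s\cdot\theta_e}\,\E[\ee^{\ii s\cdot\xi}].
\end{equation}
Since $|1-\ee^{\ii s\cdot\xi}|\le\sum_j|1-\ee^{\ii\xi_j}|$, Cauchy--Schwarz gives $1-\cos(s\cdot\xi)\le r\sum_j(1-\cos\xi_j)$. Hence
\begin{equation}\label{eq:span}
D_S(k)\le r\sum_jD_S(\gamma_j)\qquad\text{for }k\in\langle\Gamma\rangle .
\end{equation}
Guess a basis $\Gamma$ of $K^*=\{k:D_{S^*}(k)\le r^2\ln N+1\}$. There are $N^{O(r)}$ choices.

\topic{Frequencies outside $\langle\Gamma\rangle$.}
Give frequency $k$ the mass $|d_k|$. Consider all sets $\langle\Gamma'\rangle\setminus\langle\Gamma\rangle$ with $|\Gamma'|\le r$ that have mass at least $W/m$. There are $N^{O(r)}$ of them, and a frequency drawn according to mass hits each with probability at least $1/m$. So the greedy algorithm finds a set $H$ of $O(mr\log N)$ frequencies that hits them all. Pin $D_S(k)$ to within $1$ for each $k\in H$.

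Let $S$ be in the cell, and let $\Gamma'$ be a basis of $\{k:D_S(k)\le\ln N\}$. By~\eqref{eq:span}, every $k\in H\cap\langle\Gamma'\rangle$ has $D_S(k)\le r^2\ln N$, and so lies in $K^*\subseteq\langle\Gamma\rangle$. Thus $H$ misses $\langle\Gamma'\rangle\setminus\langle\Gamma\rangle$, and this set has mass less than $W/m$. Outside $\langle\Gamma'\rangle$, the products have modulus at most $1/N$. The frequencies outside $\langle\Gamma\rangle$ therefore contribute at most $2W/m$ in modulus, for every $S$ in the cell.

\topic{Frequencies in $\langle\Gamma\rangle$.}
Fix a representation $s=s(k)$ of each such $k$. Pin each feature $e\mapsto\theta_{e,j}$ to within $1/(rN)$. At a total error of $W/N$, the factors $\ee^{\ii s\cdot\theta(S)}$ become known constants of modulus $1$, which we absorb into the $d_k$. By~\eqref{eq:center}, the remaining factor of $e$ is $1+\psi_{e,k}$, where
$$\psi_{e,k}=\E[f_k(\xi)],\qquad f_k(\xi)=\ee^{\ii s\cdot\xi}-1-\ii\sum_js_j\sin\xi_j .$$
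The function $f_k$ and its gradient vanish at $0$. Its second and third partial derivatives have modulus at most $2$. For a unit vector $v$ and $0\le t\le\pi\sqrt r$, Taylor's formula gives
$$f_k(tv)=rt^2a_k(t,v),\qquad a_k(t,v)=\frac1r\int_0^1(1-\lambda)\,v^{\top}\nabla^2f_k(\lambda tv)\,v\;d\lambda .$$
Thus $|a_k|\le1$, and $a_k$ is $r^{O(1)}$-Lipschitz in $(t,v)$. A net of $(rm)^{O(r)}=2^{\tO(1)}$ pairs $(t,v)$ yields a set $\A$ that approximates every vector $a(t,v)$ to within $1/m$ in each coordinate.

Let $\widehat a(\xi)\in\A$ be the approximation for $\xi=tv$, and put $b_e=r\,\E|\xi|^2$ and $y_e=r\,\E[|\xi|^2\,\widehat a(\xi)]$. As $x^2\le5(1-\cos x)$ on $[-\pi,\pi]$ and $\Gamma\subseteq K^*$, we get $b(S^*)\le5r\sum_jD_{S^*}(\gamma_j)=\tO(1)$. Lemma~\ref{lm:core} applies with $V=0$ and $\rho^2=W$, and gives error $\tO(W/m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
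By adding zero coefficients, assume that $N$ exceeds both $(1+W/\eps)^2$ and a large constant. Pin each product $\prod_{e\in S}\E[\ee^{-s_kw_e}]$ to within $\eps/\tau$ by Lemma~\ref{lm:product}. Apply Lemma~\ref{lm:tail} with $m=\tO(1+W/\eps)\le N$, chosen so that its error is at most $\eps$. This pins $\E[\widetilde\mu(w(S))]$ to within $2\eps$. We evaluate its real part for every candidate by the product formula. The best candidate has expected utility at least $\opt-4\eps$.
\end{proof}

\section{Class $\Cb$}

We use the damping device of~\cite{LD}. Let $h$ be continuous on $[0,\infty)$ and zero on $[2,\infty)$. Put $P=4+2\ln N$ and $\omega=2\pi/P$. The {\em periodization} of $h$ is the continuous $P$-periodic function $g$ that equals $\ee^yh(y)$ on $[0,P-1]$ and is linear on $[P-1,P]$. Since $\|g\|_\infty\le\ee^2\|h\|_\infty$,
\begin{equation}\label{eq:damp}
|h(y)-\ee^{-y}g(y)|\le\|h\|_\infty/N^2\qquad\text{for all }y\ge0 .
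\end{equation}
Truncating the Fourier series of $g$ gives the approximation $\sum_{|k|\le N}\widehat g(k)\ee^{(-1+\ii k\omega)y}$ of $h$.

\begin{proof}[Proof of Theorem~\ref{thm:holder}]
Let $h(y)=(\mu(Ty)-\mu(T))/(R\eps)$ for $y\le1$, and $h(y)=0$ otherwise. Then $h$ is $\alpha$-H\"older with coefficient $1$, and $|\mu(x)-R\eps\,h(x/T)|\le\eps$. It suffices to achieve additive error $O(1/R)$ for the utility $h(x/T)$.

The periodization $g$ is $\alpha$-H\"older with coefficient $O(1)$. By Jackson's theorem~\cite{Zyg}, its $N$th Fourier partial sum has uniform error $O((P/N)^\alpha\log N)$. So some $N=\tO(R^{1/\alpha})$ gives error $O(1/R)$.

Next we use Bernstein's argument. Parseval's identity for $g(y+P/(4K))-g(y)$ gives $\sum_{K\le|k|<2K}|\widehat g(k)|^2=\tO(K^{-2\alpha})$. By Cauchy--Schwarz,
$$\sum_{K\le|k|<2K}|\widehat g(k)|=\tO(K^{1/2-\alpha}).$$
If $\alpha\ge1/2$, put the terms with $|k|\le R^\kappa$ into the first sum of Theorem~\ref{thm:main}. The others have mass $W=\tO(R^{\kappa(1/2-\alpha)})=\tO(R^{\kappa-1})$. If $\alpha<1/2$, put all terms into the second sum. Then $W=\tO(N^{1/2-\alpha})=\tO(R^{\kappa-1})$. In both cases, Theorem~\ref{thm:main} with accuracy $O(1/R)$ has exponent $\tO(R^\kappa)$.
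\end{proof}

\section{Classes $\Cc$ and $\Ce$}

We prove Theorems~\ref{thm:concave} and~\ref{thm:elastic} together. In this section $N=m^{10}$, and
$$\Lambda_S(t)=\sum_{e\in S}\E[\min(1,w_e/t)].$$
The function $\Lambda_S$ is nonincreasing and satisfies $\Lambda_S(t/2)\le2\Lambda_S(t)$. From $\ee^{-u}\le1-\min(1,u)/2$ we get
\begin{equation}\label{eq:laplace}
\E[\ee^{-w(S)/t}]\le\ee^{-\Lambda_S(t)/2}.
\end{equation}

\subsection{Utilities That Vary on Many Scales}

A utility such as $\log(1+x)$ has no preferred scale, so one Fourier expansion is not enough. The next lemma treats all scales with $\tO(m)$ features in total. We write $\TV$ for total variation.

\begin{lemma}\label{lm:scales}
Let $h$ be absolutely continuous on $[0,\infty)$, and put $q(x)=xh'(x)$.
\begin{enumerate}
\item[(a)] If $\int|h'|\le1$ and $|q|\le1$, then $\E[h(w(S))]$ can be pinned to within $\tO(m^{-3/2})$.
\item[(b)] If in addition $\TV(q)\le1$, it can be pinned to within $\tO(m^{-2})$.
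\end{enumerate}
\end{lemma}
\begin{proof}
In case (a), first replace $h(x)$ by $m^2\int_0^{1/m^2}h(x\ee^u)\,du$. This changes $h$ by at most $m^{-2}$ and preserves the hypotheses. The new $q$ is $m^2(h(x\ee^{1/m^2})-h(x))$. So in both cases we may assume $\TV(q)\le2m^2$.

\topic{Expansion.}
Let $\beta$ vanish outside $[1/2,2]$, equal $1$ at $1$, and be continuous and linear on $[1/2,1]$ and $[1,2]$, with $\beta(1/2)=\beta(2)=0$. Then $\sum_{j\in\mathbb Z}\beta(x/2^j)=1$ for $x>0$, so
$$h(x)=h(\infty)+\sum_jh_j(x/2^j),\qquad h_j(y)=-\int_{2^jy}^\infty\beta(x/2^j)h'(x)\,dx .$$
Each $h_j$ is constant on $[0,1/2]$ and zero on $[2,\infty)$, and $h_j'(y)=\beta(y)q(2^jy)/y$.

Let $\nu_j$ be the integral of $|h'|$ over $[2^{j-1},2^{j+1}]$. Let $\nu_j'$ be $\nu_j$ plus the variation of $q$ on this interval. Then $|q|\le\nu'_j$ there, $\sum_j\nu_j\le2$, and $\sum_j\nu_j'\le2+2\TV(q)$. Over one period, the periodization $g_j$ of $h_j$ satisfies
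$$\|g_j\|_\infty+\textstyle\int|g_j'|=O(\nu_j),\qquad\int|g_j'|^2=O(\nu_j),\qquad\TV(g_j')=O(\nu_j').$$
The second bound follows from the first and $|g_j'|=O(1)$. Put $c_{j,k}=\widehat{g_j}(k)$. Integration by parts, and Parseval's identity for $g'_j$, give $|c_{j,k}|=O(\nu_j/(1+|k|))$, $\sum_kk^2|c_{j,k}|^2=\tO(\nu_j)$ and $k^2|c_{j,k}|=\tO(\nu_j')$. Hence, for $M\ge1$,
\begin{equation}\label{eq:coef}
\sum_{|k|\le N}|c_{j,k}|=\tO(\nu_j),\qquad\sum_{|k|\ge M}|c_{j,k}|=\tO\Bigl(\min\bigl(\sqrt{\nu_j/M},\ \nu_j'/M\bigr)\Bigr).
\end{equation}

On the possible values of $w(S)$, the scales $j>2n$ contribute a constant. The scales $j<-n$ contribute a bounded multiple of the indicator of $w(S)=0$, whose expectation is a product handled by Lemma~\ref{lm:product}. By~\eqref{eq:damp} and~\eqref{eq:coef}, up to an error $\tO(m^2/N)$ it remains to pin
$$\sum_{j=-n}^{2n}\sum_{|k|\le N}c_{j,k}\,\E[\chi_{j,k}(w(S))],\qquad\chi_{j,k}(x)=\ee^{(-1+\ii k\omega)x/2^j}.$$
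The total mass $\sum|c_{j,k}|$ is at most some $W=\tO(1)$, and $|-1+\ii k\omega|\le N$. Guess the least power of two $t\ge2^{-n-1}$ with $\Lambda_{S^*}(t)\le4\ln N$, and pin $\Lambda_S(t)$ to within $1$.

\topic{Low scales, $2^j\le t$.}
If there are any, minimality of $t$ gives $\Lambda_S(t)\ge2\ln N-1$ on the cell. By~\eqref{eq:laplace}, these scales contribute $O(W/N)$.

\topic{Middle scales, $t<2^j\le N^3t$.}
There are $O(\log N)$ of them. For each, use Lemma~\ref{lm:product} with $\eta=1/N$ for $|k|<m$, and Lemma~\ref{lm:tail} for the other terms. By~\eqref{eq:coef}, the error is $\tO(m^{-3/2})$ in case (a) and $\tO(m^{-2})$ in case (b).

\topic{High scales, $2^j>N^3t$.}
We apply Lemma~\ref{lm:core} once to all these terms. Let $\chi(x)$ be the vector of the $\chi_{j,k}(x)$, and put
$$\psi_e=\E[\chi(w_e)-\mathbf 1],\qquad b_e=2\,\E[\min(1,w_e/t)],\qquad a(x)=(\chi(x)-\mathbf 1)/2 .$$
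We have $\|\chi(x)-\mathbf 1\|_\infty\le\min(2,x/(N^2t))$. In particular $\|\psi_e\|_\infty\le b_e$. Also $b(S^*)\le8\ln N$.

Each coordinate of the curve $a$ has variation at most $N$. So the curve has length at most $NW$ in the norm $\sum|c_{j,k}||u_{j,k}|$. For a difference $u$ of two of its points, $\|u\|^2$ is at most twice this norm. Hence a set $\A$ of $O(Nm^2)$ points of the curve contains, for every $x$, a point $\widehat a(x)$ with $\|a(x)-\widehat a(x)\|\le\sqrt W/m$. The vector $y_e=2\,\E[\widehat a(w_e);\,w_e>t]$ lies in $b_e\conv(\pm\A)$ and satisfies $\|\psi_e-y_e\|\le b_e\sqrt W/m$.

It remains to choose $V$. Put $M_j=\lfloor m\nu_j\rfloor$ in case (a) and $M_j=\lfloor m\nu_j'\rfloor$ in case (b). Let $V$ be the complex span of the following $O(m)$ vectors.
\begin{itemize}
\item The coordinate vectors $(j,k)$ with $|k|<M_j$. By~\eqref{eq:coef}, the other coordinates of any one scale have mass $\tO(m^{-1/2})$ in case (a) and $\tO(m^{-1})$ in case (b). This includes the case $M_j=0$, where $\nu_j<1/m$.
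\item Some of the {\em step vectors}, which are the indicators of the sets $\{(j,k):j\le j_0\}$. We group them by the integer part of $m/W$ times the mass of the set, and take one from each group. Every step vector is then within squared distance $W/m$ of $V$.
\end{itemize}
Fix $x>0$. The coordinates of $\chi(x)-\mathbf 1$ are within $1/N$ of $-1$ when $2^j\le x/N$, and within $1/N$ of $0$ when $2^j\ge N^2x$. Only $O(\log N)$ scales lie in between. So $a(x)$ is within distance $\rho$ of $V$, where $\rho^2=\tO(m^{-1/2})$ in case (a) and $\rho^2=\tO(m^{-1})$ in case (b). Lemma~\ref{lm:core} gives the claimed errors.
\end{proof}

\subsection{From Additive to Relative Error}

Let $\mu\in\Ce$ and $\eps\le1/8$. Put $\vartheta=2$ if $\mu$ is concave, and $\vartheta=3/2$ otherwise. We will take $m\ge\eps^{-1/2}$, so $\tO$ also hides powers of $\log(1/\eps)$.

If $\mu\equiv0$ or $w(S^*)\equiv0$, every feasible solution is optimal. Otherwise $\opt/\mu(2^{-n})$ lies in $[2^{-n},8^{pn}]$, and we guess $G\in[2\opt,4\opt]$. Replace $\mu$ by its chord on $[0,2^{-n}]$, and then add $\eps Gx/4^{n+1}$. These changes preserve the elasticity bound and concavity, and move each objective value by at most $\eps\opt$. Now $\mu$ is locally Lipschitz, strictly increasing and unbounded, and $\E[\mu(w(S))]\le G$ for all $S\in\F$.

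Let $t_i=\mu^{-1}(2^{i+2}G)$ for $i\ge0$, so that $t_{i+1}\ge2^{1/p}t_i$. For $S\in\F$, Markov's inequality gives $\Pr[w(S)>t_i]\le2^{-i-2}$. Writing $X_i=\sum_{e\in S}\min(w_e,t_i)$, we obtain
\begin{equation}\label{eq:tails}
\sum_{e\in S}\Pr[w_e>t_i]\le2^{-i},\qquad\Lambda_S(t_i)\le3,\qquad\E[\ee^{X_i/t_i}]\le\ee^6 .
\end{equation}
The first bound follows from $\prod_{e\in S}\Pr[w_e\le t_i]\ge1-2^{-i-2}$. The second follows from~\eqref{eq:laplace} and $\E[\ee^{-w(S)/t_i}]\ge3/(4\ee)$. The third follows from the second and $\ee^u\le1+2u$ on $[0,1]$.

Let $I=2\lceil p\log_2(1/\eps)\rceil$. Splitting the values at $t_{I/2}$ gives
\begin{equation}\label{eq:small}
\Lambda_S(t_I)\le2^{-I/2}+3t_{I/2}/t_I\le4\eps .
\end{equation}
Let $\ell=\lceil C\ln(1/\eps)\rceil$ for a large constant $C=C(p)$. Put $H_i=\mu(\ell t_i)\le\ell^p2^{i+2}G$, and write
$$\mu=\min(\mu,H_0)+\sum_{i=0}^{I-1}\mu_i+\mtop,\qquad\mu_i=\min(\mu,H_{i+1})-\min(\mu,H_i),\qquad\mtop=(\mu-H_I)_+ .$$
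Since $x\mu'(x)\le p\mu(x)$, Lemma~\ref{lm:scales}(a) applies to $\mu_i/(4pH_{i+1})$ and to $\min(\mu,H_0)/(4pH_0)$. If $\mu$ is concave, part (b) applies. Indeed, $x\mu'$ is then the difference of the nondecreasing functions $\mu$ and $\mu-x\mu'$, both between $0$ and $\mu$, and cutting out a slice adds at most two jumps.

Used directly, the lemma would lose a factor $2^i$ on $\mu_i$. A change of measure removes this loss.

\begin{lemma}\label{lm:slice}
For $0\le i<I$, the function $\E[\mu_i(w(S))]$ can be pinned to within $\tO(Gm^{-\vartheta})+2\eps^2G$.
\end{lemma}
\begin{proof}
Let $Z$ be the number of $e\in S$ with $w_e>t_i$, and consider the polynomial
$$F_S(\zeta)=\E[\mu_i(w(S))\,\zeta^Z]=\sum_ja_j\zeta^j .$$
We want to pin $F_S(1)$. By~\eqref{eq:tails}, $0\le a_j\le H_{i+1}2^{-ij}/j!$ and $a_0\le H_{i+1}\Pr[X_i>\ell t_i]\le H_{i+1}\ee^{6-\ell}$. So on $[0,2^i]$, $F_S(\zeta)$ is within $\eta=H_{i+1}(\ee^{6-\ell}+1/\ell!)$ of $\zeta Q(\zeta)$, where $Q(\zeta)=\sum_{j=1}^\ell a_j\zeta^{j-1}$.

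Interpolate $Q$ at the Chebyshev nodes of $[0,2^i]$,
$$\zeta_r=2^i\sin^2\frac{(2r-1)\pi}{4\ell}\ \ge\ \frac{2^i}{4\ell^2},\qquad r=1,\dots,\ell .$$
The Lagrange basis polynomials $L_r$ are bounded by $2$ on this interval. To see this, rescale to $[-1,1]$, where they equal $\frac1\ell(1+2\sum_{j=1}^{\ell-1}T_j(x_r)T_j(x))$ in terms of Chebyshev polynomials. With $\gamma_r=L_r(1)/\zeta_r$, we get $\sum_r|\gamma_r|\le8\ell^32^{-i}$ and, for $C$ large,
$$\Bigl|F_S(1)-\sum_r\gamma_rF_S(\zeta_r)\Bigr|\le(1+8\ell^3)\eta\le\eps^2G .$$

Fix $r$ and let $\beta_e=1+(\zeta_r-1)\Pr[w_e>t_i]$. Obtain $w_e'$ from $w_e$ by multiplying the probabilities of the values above $t_i$ by $\zeta_r$ and normalizing. Then
$$F_S(\zeta_r)=\Bigl(\prod_{e\in S}\beta_e\Bigr)\E[\mu_i(w'(S))].$$
The product is at most $\ee$ by~\eqref{eq:tails}, and we pin its logarithm to within $m^{-2}$. Lemma~\ref{lm:scales} pins the second factor to within $\tO(H_{i+1}m^{-\vartheta})$. So $F_S(\zeta_r)$ is pinned to within $\tO(2^iGm^{-\vartheta})$. Summing with the coefficients $\gamma_r$ cancels the factor $2^i$.
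\end{proof}

\begin{lemma}\label{lm:top}
For every $S\in\F$, we have $\E[\mtop(w(S))]=\sum_{e\in S}\E[\mtop(w_e)]\pm O(\eps G)$.
\end{lemma}
\begin{proof}
Let $t=t_I$, $Y=\max_{e\in S}w_e$ and $J=\sum_{e\in S}\E[\mu(w_e);\,w_e>t]$. By~\eqref{eq:small}, for each $e$ the probability that another element exceeds $t$ is at most $4\eps$. Considering the outcomes where exactly one element exceeds $t$ gives $(1-4\eps)J\le G$, so $J\le2G$. The same probability bound gives
$$0\le\sum_{e\in S}\E[\mtop(w_e)]-\E[\mtop(Y)]\le4\eps J.$$

It remains to bound $D=\mtop(w(S))-\mtop(Y)\ge0$. If $Y\le t$, then $w(S)=X_I$ and $D\le\mu(t)(X_I/t)^p\,\mathbf 1[X_I>\ell t]$. By~\eqref{eq:tails}, this has expectation $O(2^IG\ee^{-\ell/2})=O(\eps G)$. If $Y=w_e>t$, then
$$D\le\mu(w_e)\bigl((w(S)/w_e)^p-1\bigr)\le\mu(w_e)\Bigl(\prod_{f\in S\setminus\{e\}}\ee^{p\min(1,w_f/t)}-1\Bigr).$$
Sum the right side over all $e$ with $w_e>t$. By independence and~\eqref{eq:small}, the expectation is at most $J(\exp(4\eps(\ee^p-1))-1)=O(\eps G)$.
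\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:concave} and~\ref{thm:elastic}]
Pin the expectation of $\min(\mu,H_0)$ by Lemma~\ref{lm:scales}, and that of each $\mu_i$ by Lemma~\ref{lm:slice}. For $\mtop$, use Lemma~\ref{lm:top} and pin the feature $\min(G,\E[\mtop(w_e)])$ to within $\eps G$. The cap $G$ affects no element of a feasible solution. The total error is $\tO(Gm^{-\vartheta})+O(\eps G)$, which is $O(\eps\opt)$ for a suitable $m=\tO(\eps^{-1/\vartheta})$.

To compare candidates, convolve their weights one at a time, rounding each positive partial sum down to a power of $1+\eps/n$. This evaluates the original objective within a factor $\ee^{p\eps}$ in polynomial time. Rescaling $\eps$ completes the proof.
\end{proof}

\section{Lower Bounds}

We use the following standard consequence of the sparsification lemma~\cite{IPZ}, the quasi-linear PCP theorem~\cite{Dinur}, and the linear-size reductions to bounded-degree Max-Cut~\cite{PY,AK}.

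\begin{quote}
Under ETH there are constants $\Delta,\gamma>0$ such that, for every $c<1$, no algorithm with running time $2^{O(M^{c})}$ finds a cut within $\gamma M$ of the maximum in graphs with $M$ edges and maximum degree at most $\Delta$.
\end{quote}

We assume there are no isolated vertices. The instances in the next two subsections have $n=M^{O(1)}$.

\subsection{Proof of Theorem~\ref{thm:eth}, Part 2}\label{sec:concavelb}

Replace each edge $\{u,v\}$ by the conjunctions $x_u\wedge\neg x_v$ and $\neg x_u\wedge x_v$. An assignment $x$ satisfies exactly $\cut(x)$ of these $2M$ conjunctions. Let $\delta=1/(100M)$. Give the two literals of conjunction $j\in\{1,\dots,2M\}$ the {\em centers} $1/2-3j\delta$ and $1/2+3j\delta$.

Each of the $B\le2M$ vertices becomes a bundle with two elements, one for each truth value. An element has weight $0$ with probability $1-1/B$. Otherwise it {\em jumps}. A jump selects each occurrence of the variable with probability $1/(2\Delta)$, and equals $1/2$ with the remaining probability. If the selected literal is true, the jump equals its center. If it is false, the jump equals the center plus $\pm\delta$, with a fair random sign.

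Condition on which bundles jump and what they select. The law of this information does not depend on $x$. All jumps lie in $[0.4,0.6]$, and their conditional means do not depend on $x$. The function $\min(\cdot,1)$ is affine on the conditional range of $w(S)$ for all $x$, unless there are exactly two jumps and they select the two literals of one conjunction. In that case the conditional expected utility is $1$ if both literals are true, and $1-\delta/2$ if one or both are false. Hence
$$\E[\min(w(S),1)]=\text{const}+\frac{(1-1/B)^{B-2}}{B^2}\cdot\frac{\delta}{8\Delta^2}\cdot\cut(x).$$
The coefficient of $\cut(x)$ is $\Omega(M^{-3})$, and $\opt\le1$. So for some $\eps=\Theta(M^{-2})$, a $(1-\eps)$-approximation gives a cut within $\gamma M$ of the maximum. Time $n^{O(\eps^{-c})}$ is then $2^{O(M^{2c}\log M)}$, which is impossible for $c<1/2$.\qed

\subsection{Proof of Theorem~\ref{thm:eth}, Parts 1 and 3}

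\topic{The utilities.}
For $i\ge2$, let $q_i$ be the least prime above $2^i$, and put $\delta_i=1/(8i^2q_i)$. Place windows $[o_i,o_i+4q_i\delta_i]$ end to end, starting at $o_2=9$. They all lie in $[9,9.4]$. Using the Legendre symbol, define
$$s_i(t)=(-1)^t\Bigl(\frac t{q_i}\Bigr),\qquad g(o_i+t\delta_i)=\delta_i^\alpha s_i(t)\quad(t=0,\dots,4q_i).$$
Between consecutive grid points, let $g$ be the cubic with zero slope at both ends. Outside the windows, let $g=0$.

In window $i$ we have $|g|\le\delta_i^\alpha$ and $|g'|\le3\delta_i^{\alpha-1}$, and $g$ vanishes at both ends. So $g$ is $\alpha$-H\"older with coefficient $6$. For $\alpha=1$ it is differentiable everywhere, with $|g'|\le3$. At the limit point of the windows this holds because window $i$ is at distance $\Omega(1/i)$ from it.

For part 1, let $\mu=\mu_0+g$, where $\mu_0$ is $1$ on $[0,11]$, is $0$ on $[12,\infty)$, and is linear in between. For part 3, let $\alpha=1$ and $\mu(x)=1+4x+g(x)$, so that $1\le\mu'\le7$.

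\topic{Encoding vectors.}
Given a graph with $M$ edges, $M$ large, choose $i$ with $M\le q_i\le4M$ and drop the index $i$. Let $H$ be the matrix $(s(a+b))_{0\le a,b<q}$. The sum $\sum_b(\frac{a+b}q)(\frac{a'+b}q)$ is $q-1$ for $a=a'$ and $-1$ otherwise. So each column of $H$ has squared norm $q-1$, and $\|Hv\|_2^2\le q\|v\|_2^2$ for all $v$.

A vector $D\in\mathbb R^q$ with $\|D\|_1\le1$ is {\em encoded} by a random $A\in\{0,\dots,2q-1\}$ with $\Pr[A=a]-\Pr[A=a+q]=D_a$ for $0\le a<q$. Since $s(t+q)=-s(t)$, independent encodings $A,A'$ of $D,D'$ satisfy $\E[s(A+A')]=D'^{\top}HD$.

\topic{The instance.}
Number the edges $0,\dots,M-1$ and fix an orientation. Let $Y$ be a large integer constant, and let $Q=\lceil\sqrt q\,\rceil$. There are $B=\Theta(M)$ bundles, of two kinds.
\begin{itemize}
\item A {\em left} bundle for each vertex $u$ has an element for each $x_u\in\{\pm1\}$. Its vector is $x_u/\Delta$ times the signed incidence vector of $u$, padded with zeros. The chosen left vectors sum to $2v/\Delta$, where $v\in\{0,\pm1\}^q$ and $\|v\|_2^2=\cut(x)$.
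\item A {\em right} bundle for each $b\in\{0,\dots,q-1\}$ has an element for each multiple $y_b$ of $1/Y$ in $[-Y,Y]$. Its vector is $y_b/Y$ times the $b$th unit vector.
\end{itemize}
An element has weight $0$ with probability $z=1-1/B$. It makes each of the following jumps with probability $\lambda=1/(3B)$.
\begin{enumerate}
\item A {\em regular} jump is $4+A\delta$ for a left element and $o-4+A\delta$ for a right element. Here $A$ encodes the element's vector.
\item A {\em penalty} jump of a right element is $o+\delta$ with probability $\lambda Qy_b^2/(z\Delta Y)=O(M^{-1/2})$, and is $9$ otherwise. For a left element it is always $9$.
\item A {\em balancing} jump is $30$ minus the conditional means of the other two jumps. It exceeds $12$.
\end{enumerate}
Every solution has $\E[w(S)]=10$. We have $w(S)\le11$ if there is no jump, a single regular or penalty jump, or exactly two jumps, both regular. Otherwise $w(S)\ge12$. So $\E[\mu_0(w(S))]$ does not depend on $S$ either. For both utilities, the objective is a constant plus $\E[g(w(S))]$, and $\opt=O(1)$.

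The total weight lands in $[9,9.4]$ only through a single penalty jump, or through one left and one right regular jump. Note that $g(9)=0$ and $g(o+\delta)=-\delta^\alpha$. With $r=Hv/Q$ and $K=\lambda^2z^{B-2}\delta^\alpha Q/(\Delta Y)$, we get
\begin{equation}\label{eq:cut}
\E[g(w(S))]=K\sum_b(2y_br_b-y_b^2)=K\bigl(\|r\|_2^2-\|y-r\|_2^2\bigr)\le K\cut(x).
\end{equation}

\topic{Choosing the orientation.}
Draw the orientation from a $4$-wise independent sample space of polynomial size, and let $x$ be a maximum cut. The nonzero entries of $v$ are then $4$-wise independent fair signs. Hence
$$\E\|r\|_2^2=\frac{q-1}{Q^2}\cut(x)\ge\cut(x)-O(\sqrt M),\qquad\E[r_b^4]\le3 .$$
Let $y_b$ be the grid point nearest to $r_b$ if $|r_b|\le Y$, and $0$ otherwise. Then $(y_b-r_b)^2\le(1+r_b^4)/Y^2$, so $\E\|y-r\|_2^2\le16M/Y^2$. For $Y$ and $M$ large, some orientation therefore has a solution with $\E[g(w(S))]\ge K(\cut(x)-\gamma M/2)$.

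Solve the instance for every orientation in the sample space, with additive error $K\gamma M/2$. By~\eqref{eq:cut}, one of the resulting cuts is within $\gamma M$ of the maximum. We have $KM=\Omega(M^{-1/2-\alpha}/\log^2M)$ and $\opt=O(1)$. So $\eps=\Theta(M^{-1/2-\alpha}/\log^2M)$ suffices for either type of guarantee. Time $n^{O(\eps^{-c})}$ with $c<2/(2\alpha+1)$ would then contradict ETH.\qed

\subsection{Proof of Theorem~\ref{thm:np}}

Take a graph with vertices $1,\dots,d$ and $k\ge1$ edges. Each edge is a bundle with two elements, each of which {\em deletes} one endpoint. The vertices not deleted by $S$ form an independent set $I(S)$, and every independent set is contained in some $I(S)$. An element takes the value $x_j$ with probability $p_j$, for each vertex $j$ that it does not delete. With the remaining probability it takes a default value.

For $\mu(x)=1/(1+x)$, let $B$ be a large constant multiple of $dk^2$. Put $x_j=B^{kj}$ and $p_j=B^{j-d-1}$, with default value $B^{k(d+2)}$. Then $Z=p_j^k/x_j$ does not depend on $j$. For $j\in I(S)$, the outcome in which all weights equal $x_j$ contributes $(1-O(1/B))Z/k$. For $j\notin I(S)$ that outcome is impossible. The other outcomes with maximum $x_j$ have probability at most $p_j^k((1+2/B)^k-1)$, so they contribute $O(kZ/B)$. Outcomes with a default value contribute at most $Z/B$. Thus the objective is $(Z/k)(|I(S)|\pm1)$.

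For $\mu(x)=2^{x^2}$, let $B=kd$, $x_j=jB$ and $p_j=2^{-kB^2j^2}$, with default value $0$. An outcome with weights $j_eB$ contributes at most $2^{-B^2\sum_{e<f}(j_e-j_f)^2}$. If all $j_e$ equal the same $j\in I(S)$, it contributes exactly $1$. The all-zero outcome contributes at most $1$. The nonconstant outcomes contribute at most $(d+1)^k2^{-B^2}\le1$ in total. Thus the objective lies between $|I(S)|$ and $|I(S)|+2$.

Both instances have size $d^{O(1)}$. Approximating the maximum independent set within $d^{1-\delta}$ is NP-hard for every $\delta>0$~\cite{Zuc}, and the theorem follows.\qed

\subsection{Proof of Theorem~\ref{thm:oracle}}

Let $c$ be a positive integer, $h=2c+1$ and $d=4h+5$, and let $k$ be large. Take $d$ classes of $k$ Boolean variables. Use the construction of Section~\ref{sec:concavelb} with $\delta=1/(100d)$ and the following change. A jump of a variable $x_u$ in class $j$ selects, with equal probability, the literal $x_u$ with center $1/2-3j\delta$ or the literal $\neg x_u$ with center $1/2+3j\delta$. If $y_j$ is the fraction of true variables in class $j$, the same calculation gives the objective
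$$\text{const}+\Theta(d^{-3})\sum_jy_j(1-y_j).$$
Here $n\le k^2$. So there are at most $k^{2c}$ queries, each of the form $a\cdot x=t$ with integers $|a_u|\le k^{2c}$.

Put $\beta=4^{-h}/(8h)$ and $\eta=\beta/(16d^2)$. Call an assignment {\em bad} if some $|y_j-1/2|\ge\eta$. Let $x^*$ be uniformly random. We claim that for each fixed $a$, with probability $1-\ee^{-\Omega(k)}$, some bad $x$ has $a\cdot x=a\cdot x^*$.

Given the claim, run the algorithm on the family of bad assignments. With probability $1-o(1)$, all the answers it receives remain valid when $x^*$ is added to the family, and all $y_j(x^*)=1/2\pm o(1)$. On the enlarged family it still outputs a bad assignment and loses $\Omega(\eta^2/d^3)$. This proves the theorem.

To prove the claim, note that among any $k/2$ variables, two distinct $h$-subsets have equal $a$-weight, by pigeonhole. So each class contains at least $k/(4h)$ disjoint {\em relations}. A relation is a pair $(R^+,R^-)$ of disjoint nonempty sets of equal weight, each of size at most $h$. With probability $1-\ee^{-\Omega(k)}$, at least $\beta k$ relations in each class have $x^*=0$ on $R^+$ and $x^*=1$ on $R^-$. Choose a {\em leader} in $R^+$ for each of them.

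From $\sqrt k$ unused leaders in each class, form disjoint blocks, one of each size $1,4,16,\dots$ up to $\sqrt k/4$. There are $\Omega(k^{d/4})$ unions of blocks and only $O(k^h)$ possible weights, so two unions have equal weight. Remove their common blocks. If the largest remaining block has size $s$ and lies in class $j$, then the counts of the two sets in class $j$ differ by at least $s/2$, while their total size is at most $2ds$.

Repeat this until $\beta k/2$ leaders have been used. Keep the pairs belonging to the class $j$ that accounts for the largest total size, and merge them with their excesses on the same side. We obtain disjoint sets $P,Q$ of leaders, of equal weight, whose counts in class $j$ differ by at least $\beta k/(8d^2)=2\eta k$.

Obtain $x'$ from $x^*$ by flipping all relations whose leader is in $Q$. Obtain $x''$ from $x'$ by setting $Q$ to $0$ and $P$ to $1$. Both have the same weight as $x^*$, and at least one is bad.\qed

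\section{Applications}

Theorems~\ref{thm:holder}--\ref{thm:elastic} apply to every problem with a pseudopolynomial exact algorithm, including paths in acyclic graphs and spanning trees~\cite{BP}. Theorem~\ref{thm:main} also improves the deadline guarantee of~\cite{LD}. The exponent there is polynomial in the inverse of the slack $\delta$, and here it is polylogarithmic.

\begin{corollary}
Assume a pseudopolynomial algorithm for the exact version of $\mathfrak A$. For $\eps,\delta\in(0,1/2)$, we can find in time $n^{\eps^{-1}\log^{O(1)}(1/(\eps\delta))}$ a solution $S$ with
$$\Pr[w(S)\le1+\delta]\ge\max_{S'\in\F}\Pr[w(S')\le1]-\eps .$$
\end{corollary}
\begin{proof}
Let $h$ equal $1$ on $[0,1]$, equal $0$ on $[1+\delta,\infty)$, and be linear in between. Its periodization is $O(1/\delta)$-Lipschitz, so some $N=\tO(1/(\eps\delta))$ gives uniform error $O(\eps)$. The periodization also has bounded variation, so $|\widehat g(k)|=O(1/(1+|k|))$. Apply Theorem~\ref{thm:main} with $L=0$ and $W=O(\log N)$, and rescale $\eps$.
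\end{proof}

\section{Conclusion}

Under ETH, the best power of $1/\eps$ in the exponent is $2/(2\alpha+1)$ for $\alpha$-H\"older utilities of bounded support with $\alpha\ge1/2$. It is $1/2$ for concave utilities, and $2/3$ for increasing utilities of bounded derivative or bounded elasticity. For $\alpha<1/2$, which lies outside the classes of~\cite{LD}, our upper bound $1/(2\alpha)$ and lower bound $2/(2\alpha+1)$ do not meet. Also, Theorem~\ref{thm:oracle} concerns only black-box algorithms. We have not determined for which specific problems the base $n$ can be replaced by a constant while keeping the same exponents.

\begin{thebibliography}{99}\small
\bibitem{AK} P.~Alimonti and V.~Kann. Some APX-completeness results for cubic graphs. {\em Theoret. Comput. Sci.}, 237, 2000.
\bibitem{BP} F.~Barahona and W.~Pulleyblank. Exact arborescences, matchings and cycles. {\em Discrete Appl. Math.}, 16, 1987.
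\bibitem{BK} A.~Bhalgat and S.~Khanna. A utility equivalence theorem for concave functions. In {\em IPCO}, 2014.
\bibitem{CP} B.~Carl and A.~Pajor. Gelfand numbers of operators with values in a Hilbert space. {\em Invent. Math.}, 94, 1988.
\bibitem{De} A.~De. Boolean function analysis meets stochastic optimization: An approximation scheme for stochastic knapsack. In {\em SODA}, 2018.
\bibitem{DKS} I.~Diakonikolas, D.~Kane, and A.~Stewart. Optimal learning via the Fourier transform for sums of independent integer random variables. In {\em COLT}, 2016.
\bibitem{Dinur} I.~Dinur. The PCP theorem by gap amplification. {\em J. ACM}, 54, 2007.
\bibitem{EIO} L.~Engebretsen, P.~Indyk, and R.~O'Donnell. Derandomized dimensionality reduction with applications. In {\em SODA}, 2002.
\bibitem{GGM} A.~Goel, S.~Guha, and K.~Munagala. How to probe for an extreme value. {\em ACM Trans. Algorithms}, 7, 2010.
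\bibitem{IPZ} R.~Impagliazzo, R.~Paturi, and F.~Zane. Which problems have strongly exponential complexity? {\em J. Comput. System Sci.}, 63, 2001.
\bibitem{LD} J.~Li and A.~Deshpande. Maximizing expected utility for stochastic combinatorial optimization problems. {\em Math. Oper. Res.}, 44, 2019. Preliminary version in {\em FOCS}, 2011. arXiv:1012.3189.
\bibitem{LY} J.~Li and W.~Yuan. Stochastic combinatorial optimization via Poisson approximation. In {\em STOC}, 2013.
\bibitem{Liu} Y.~Liu. A PTAS for non-adaptive stochastic top-$k$ sum under general combinatorial constraints. arXiv:2609.03685, 2026.
\bibitem{PY} C.~Papadimitriou and M.~Yannakakis. Optimization, approximation, and complexity classes. {\em J. Comput. System Sci.}, 43, 1991.
\bibitem{TV} T.~Tao and V.~Vu. {\em Additive Combinatorics}. Cambridge University Press, 2006.
\bibitem{Zuc} D.~Zuckerman. Linear degree extractors and the inapproximability of max clique and chromatic number. {\em Theory Comput.}, 3, 2007.
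\bibitem{Zyg} A.~Zygmund. {\em Trigonometric Series}. Cambridge University Press, third edition, 2002.
\end{thebibliography}

\end{document}
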